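\documentclass[twoside,a4paper,12pt]{amsart}

\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}


\title[Pathological groups and fields]{Pathological groups and fields:
  everything that cancellation allows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  We show that the cancellation theorem of Cohn and Walker is the only
  general restriction on the effect of adding a summand $\Z$ to
  abelian groups: a countable commutative monoid can be represented by
  direct sums, with a given element acting as addition of $\Z$, if and
  only if that element is cancellable. All of the same behaviour
  occurs for \emph{countable} fields, with adjunction of a variable in
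  place of addition of $\Z$. In particular, we give an explicit
  countable field $K$ that is isomorphic to $K(x,y)$ but not to
  $K(x)$.
\end{abstract}
\maketitle

\section{History and introduction}

Of the three test problems that Kaplansky~\cite{kaplansky} set for
abelian groups in 1954, two have negative answers. Both are settled by
Corner's group~\cite{corner:cube} that is isomorphic to its cube but
not to its square. In fact the direct sum obeys no general laws beyond
those of a commutative monoid. This follows by combining Corner's
theorem on endomorphism rings~\cite{corner} with the universal ring
constructions that originate with Bergman and
Dicks~\cite{bergman,bergman_dicks}. A well known theorem of the same
kind, for countable Boolean algebras, is due to
Ketonen~\cite{ketonen}.

The third problem has a positive answer. Cohn~\cite{cohn} and
Walker~\cite{walker} proved that
$$G\oplus\Z\cong G'\oplus\Z\quad\Longrightarrow\quad G\cong G'.$$
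So once the particular group $\Z$ is involved there is at least one
further law, and it is natural to ask whether there are others.

Sabbagh asked about one candidate: does $G\cong G\oplus\Z^2$ imply
$G\cong G\oplus\Z$? Eklof and Shelah~\cite{eklof_shelah} showed that it
does not, and that the sequence $G,G\oplus\Z,G\oplus\Z^2,\dots$ can
have any period. Rickard~\cite{rickard} found a much simpler
counterexample, the group of bounded sequences in $\Z[\sqrt2]$. He also
suggested that the Cohn--Walker theorem might indicate a restraining
influence of groups like $\Z$ on arbitrary abelian groups.

Our first purpose is to determine the extent of that influence. We show
that every countable pattern of isomorphisms and non-isomorphisms that
is compatible with cancellation of $\Z$ does occur.

There is a parallel story for fields, in which $K(x)$ plays the part of
$G\oplus\Z$. Lin and Wang~\cite{lin_wang} recently proved that a
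torsion-free abelian group $G$ is determined by the fraction field
$\Q(G)$ of its group algebra. Applying this to Rickard's group, they
obtained a field $K$ with $K\cong K(x,y)$ and $K\not\cong K(x)$.

Their field is uncountable, and no field $\Q(G)$ can be a countable
example. Indeed, by Stein's theorem~\cite[Corollary~19.3]{fuchs} a
countable abelian group is the direct sum of a free group and a group
with no nonzero homomorphisms to $\Z$. If it absorbs $\Z^2$, then the
free summand has infinite rank, and so it absorbs $\Z$.

Our second purpose is to show that countable fields suffer from no such
restriction. Every pattern that we realize by abelian groups can also be
realized by countable fields, of any characteristic. The method is
geometric, and compares infinite towers of curves.

The simplest of the resulting examples is the field obtained from
$\Q(t_0,t_1,t_2,\dots)$ by adjoining
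$$\sqrt{t_0+t_1+t_1^7},\quad\sqrt{t_1+t_2+t_2^9},\quad
\sqrt{t_2+t_3+t_3^7},\quad\sqrt{t_3+t_4+t_4^9},\quad\dots.$$

\section{The main theorem}
\label{sec:main}

An element $e$ of a commutative monoid is \emph{cancellable} if
$s+e=t+e$ implies $s=t$. If $K$ and $L$ are fields of characteristic
zero such that $K\otimes_\Q L$ is a domain, we write $K\cdot L$ for its
fraction field, the free composite of $K$ and $L$.

\begin{thm}\label{thm:main}
  Let $S$ be a countable commutative monoid and let $e\in S$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item There are pairwise non-isomorphic abelian groups $G_s$, for
    $s\in S$, with
    $$G_s\oplus G_t\cong G_{s+t}\quad\mbox{and}\quad
    G_s\oplus\Z\cong G_{s+e}$$
    for all $s,t\in S$, if and only if $e$ is cancellable.
  \item If $e$ is cancellable, then there are pairwise non-isomorphic
    countable fields $K_s$, for $s\in S$, with
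    $$K_s\cdot K_t\cong K_{s+t}\quad\mbox{and}\quad K_s(x)\cong K_{s+e}$$
    for all $s,t\in S$.
  \end{enumerate}
\end{thm}

We do not require that $G_0=0$ or that $K_0=\Q$.

The necessity in (a) is the Cohn--Walker theorem, so assume from now on
that $e$ is cancellable. Then $S$ embeds in the monoid of formal
differences $s-me$, where $s-me=t-ne$ means that $s+ne=t+me$. It is
enough to prove the theorem for this larger monoid. So we may and do
assume that there is an element $f\in S$ with
$$e+f=0.$$

The plan is the same for both parts. We first represent $S$ by groups
$A_s$ that have nothing to do with $\Z$. We then build an object that
can absorb a copy of $\Z$, or a variable, but only together with a copy
of $A_f$. In the presence of this object, $\Z$ behaves like $A_e$.

The first step is a combination of known results.

\begin{lemma}\label{lem:rigid}
  There are countable reduced torsion-free groups $A_s$ with
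  $2A_s=A_s$, and nonzero elements $a_s\in A_s$, such that for all
  $s,t\in S$:
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $A_s\oplus A_t\cong A_{s+t}$;
  \item $A_s\cong A_t$ only if $s=t$;
  \item every homomorphism $A_s\to A_t$ that kills $a_s$ is zero.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Form the separated graph with vertex set $S$ that has, for each pair
  $(s,t)$, a block of two edges going from $s+t$ to $s$ and to $t$.
  Let $L$ be its Leavitt path algebra over $\Q$, in the sense of Ara
  and Goodearl~\cite{ara_goodearl}. Each vertex $s$ gives an
  idempotent $\epsilon_s\in L$. The block for $(s,t)$ gives elements
  $\alpha,\beta,\alpha^*,\beta^*$ with
  \begin{equation}\label{eq:leavitt}
    \alpha^*\alpha=\epsilon_s,\quad\beta^*\beta=\epsilon_t,\quad
    \alpha^*\beta=\beta^*\alpha=0,\quad
    \alpha\alpha^*+\beta\beta^*=\epsilon_{s+t}.
  \end{equation}

  We use two facts about $L$. First, its monoid of equivalence classes
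  of idempotent matrices is presented by the generators $[\epsilon_s]$
  and the relations $[\epsilon_{s+t}]=[\epsilon_s]+[\epsilon_t]$
  \cite[Theorem~4.3]{ara_goodearl}. This monoid is $S$ with a new zero
  adjoined, so $xy=\epsilon_s$ and $yx=\epsilon_t$ can hold in $L$ only
  if $s=t$. Second, $L$ has a countable basis, containing the elements
  named above, with integer structure constants
  \cite[Theorem~2.7 and Remark~2.9]{ara_goodearl}.

  Let $\Lambda$ be the $\Z[\frac12]$-algebra obtained by adjoining an
  identity to the $\Z[\frac12]$-span of this basis. It is countable,
  reduced and torsion-free. For any such ring, Corner's
  construction~\cite{corner} (see also \cite[Theorem~110.1]{fuchs})
  gives a countable reduced torsion-free group $\Gamma$ that is a left
  $\Lambda$-module containing $\Lambda$ as a submodule, and whose group
  endomorphisms are exactly the multiplications by elements of
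  $\Lambda$.

  Put $A_s=\epsilon_s\Gamma$ and $a_s=\epsilon_s$. Then (i) follows
  from~\eqref{eq:leavitt}. The homomorphisms $A_s\to A_t$ are the
  multiplications by elements
  $x\in\epsilon_t\Lambda\epsilon_s\subseteq L$. This gives (ii) by the
  first fact above, and gives (iii) because $xa_s=x$.
\end{proof}

\section{Bounded sequences}
\label{sec:groups}

Let $H$ be a countable reduced dense subgroup of $\R$, and suppose that
the only real numbers $\theta$ with $\theta H\subseteq H$ are the
integers. Let $W$ be the group of bounded sequences of elements of $H$,
with the supremum norm, and let $W[n]$ be the subgroup of sequences
that begin with $n$ zeros.

Shifting and interleaving give $W\cong W\oplus H$ and
$W\cong W\oplus W$. We shall see in Proposition~\ref{prop:absorb} that,
among countable reduced torsion-free groups, adding $W$ has no effect
other than to absorb copies of $H$. The two lemmas that we need adapt
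arguments from~\cite{rickard}, the first of which goes back to
S\k{a}siada~\cite{sasiada}.

\begin{lemma}\label{lem:slender}
  If $B$ is a countable reduced torsion-free group, then every
  homomorphism $\varphi:W\to B$ vanishes on some $W[n]$.
\end{lemma}

\begin{proof}
  For every $\delta>0$, the group $W[n]$ is generated by its elements
  of norm less than $\delta$. For if $x\in W[n]$ and $N$ is an integer
  greater than $2\|x\|/\delta$, then by density there is $y\in W[n]$
  with $\|y-x/N\|\leq\delta/2N$, and both $y$ and $x-Ny$ have norm less
  than $\delta$. By scaling, the same is true of $mW[n]$ for every
  integer $m\geq1$.

  Suppose that $\varphi$ vanishes on no $W[n]$. As $B$ is torsion-free,
  it vanishes on no $mW[n]$ either. Starting with $m_0=1$, recursively
  choose $x_j\in m_jW[j]$ with $\|x_j\|<2^{-j}$ and
  $\varphi(x_j)\neq0$. Then, using that $B$ is reduced, choose a
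  positive multiple $m_{j+1}$ of $m_j$ with
  $\varphi(x_j)\notin m_{j+1}B$.

  For each subset $P\subseteq\N$, the sum $\sum_{j\in P}x_j$ is finite
  in each coordinate and defines an element of $W$. Since $B$ is
  countable, two different subsets give elements with the same image.
  If $j$ is the least integer in just one of them, subtraction shows
  that $\ker\varphi$ meets $x_j+m_{j+1}W$. This contradicts the choice
  of $m_{j+1}$.
\end{proof}

Applying the lemma to each coordinate shows that an endomorphism of $W$
is given by a matrix $(\beta_{mn})$ of endomorphisms of $H$, in which
every row has finite support.

\begin{lemma}\label{lem:integer}
  In the matrix of an endomorphism $\beta$ of $W$, all but finitely
  many columns consist of multiplications by integers.
\end{lemma}

\begin{proof}
  Let $\vartheta$ be an endomorphism of $H$ that is not multiplication
  by an integer, and hence not multiplication by any real number. Fix
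  $x\in H$ with $0<x<1$. There is $y\in H$ such that
  $\delta=\vartheta(y)-y\vartheta(x)/x$ is nonzero. For each integer
  $b$ there is an integer $a$ with $|ax+by|<1$, and
  $$\vartheta(ax+by)=(ax+by)\vartheta(x)/x+b\delta.$$
  So $\vartheta$ is unbounded on $H\cap(-1,1)$.

  Suppose that infinitely many columns contain such an entry. Since
  rows have finite support, there are $n_0<n_1<\dots$ and
  $m_0,m_1,\dots$ such that $\beta_{m_kn_k}$ is not multiplication by
  an integer and $\beta_{m_kn_l}=0$ for $k<l$. Recursively choose
  $z_k\in H\cap(-1,1)$ with
  $$\Big|\sum_{l\leq k}\beta_{m_kn_l}(z_l)\Big|>k.$$
  The sequence with $z_k$ in position $n_k$, and zeros elsewhere, lies
  in $W$. Its image under $\beta$ is unbounded, which is absurd.
\end{proof}

\begin{prop}\label{prop:absorb}
  Let $B$ and $C$ be countable reduced torsion-free groups. Then
  $W\oplus B\cong W\oplus C$ if and only if
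  $H^a\oplus B\cong H^b\oplus C$ for some $a,b\in\N$.
\end{prop}

\begin{proof}
  The condition is sufficient because $W\cong W\oplus H$.

  Conversely, let $\varphi:W\oplus B\to W\oplus C$ be an isomorphism.
  By the two lemmas there is $a$ such that $\varphi$ maps $W[a]$ into
  $W$, and is given there by an integer matrix. Putting
  $Q=W/\varphi(W[a])$, we have
  $$H^a\oplus B\cong(W\oplus B)/W[a]\cong Q\oplus C.$$
  By Lemma~\ref{lem:slender}, the map $W\to(W\oplus B)/W[a]$ induced by
  $\varphi^{-1}$ vanishes on some $W[m]$. That is,
  $W[m]\subseteq\varphi(W[a])$.

  It follows that $Q$ is the cokernel of the map $W[a]\to H^m$ given by
  the first $m$ rows of our matrix. These rows involve only finitely
  many columns, so $Q$ is the cokernel of a map $H^n\to H^m$ given by a
  finite integer matrix. By Smith normal form, $Q$ is the direct sum of
  some $H^b$ and a torsion group. The torsion group is zero, because
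  $Q$ embeds in $H^a\oplus B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
  Let $H=\Z\oplus A_f$, which has rank at least two. Embed it in $\R$
  by sending a basis of $H\otimes\Q$ to algebraically independent real
  numbers $\xi_1,\xi_2,\dots$. The image is dense.

  Suppose that $\theta H\subseteq H$. Then $\theta\xi_1=l_1$ and
  $\theta\xi_2=l_2$ for rational linear forms $l_1,l_2$ in the $\xi_i$.
  The polynomial identity $\xi_2l_1=\xi_1l_2$ shows that
  $\theta\in\Q$, and then $\theta\in\Z$ because $\Z$ is a summand of
  $H$. So the results of this section apply to $H$.

  Put $G_s=W\oplus A_s$. Then $G_s\oplus G_t\cong G_{s+t}$, and
  $$G_s\oplus\Z\cong W\oplus\Z\oplus A_f\oplus A_{s+e}
  \cong W\oplus A_{s+e}=G_{s+e}.$$
  If $G_s\cong G_t$, then Proposition~\ref{prop:absorb} gives
  $$\Z^a\oplus A_{s+af}\cong\Z^b\oplus A_{t+bf}$$
  for some $a$ and $b$. Comparing the largest $2$-divisible subgroups
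  gives $s+af=t+bf$, and comparing the quotients by them gives $a=b$.
  Adding $ae$, we get $s=t$.
\end{proof}

\section{Towers of curves}
\label{sec:fields}

The group $W$ is uncountable, and that was essential in the proofs
above. For fields we replace it by a countable construction, whose
rigidity comes from the moduli of curves.

For $d\in\{7,9\}$, and elements $\lambda,c$ of a field of
characteristic zero with $c$ transcendental over $\Q(\lambda)$, let
$C(d,\lambda,c)$ be the smooth projective curve with affine equation
$$Y^2=X^d+\lambda X^2+X+c.$$
The right hand side has distinct roots, since the critical values of
$X^d+\lambda X^2+X$ are algebraic over $\Q(\lambda)$. So this is a
geometrically integral hyperelliptic curve of genus $(d-1)/2$.

\begin{lemma}\label{lem:curves}
  Let $\pi:C(d',\lambda',c')\to C(d,\lambda,c)$ be a nonconstant
  morphism over an algebraically closed field $\Omega$. Then $d=d'$,
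  the fields $\Q(\lambda,c)$ and $\Q(\lambda',c')$ have the same
  algebraic closure $\Sigma$ in $\Omega$, and $\pi$ is defined over
  $\Sigma$.
\end{lemma}

\begin{proof}
  Both genera are $3$ or $4$, so the Riemann--Hurwitz formula gives
  $4\deg\pi\leq6$. Hence $\pi$ is an isomorphism and $d=d'$.

  The branch points of $C(d,\lambda,c)$ over the $X$-line are $\infty$
  and the roots $\rho_1,\dots,\rho_d$ of $X^d+\lambda X^2+X+c$. Let
  $\Sigma$ be the algebraic closure of the field generated by their
  cross-ratios. The hyperelliptic map is unique up to an automorphism
  of the line, so $\Sigma$ depends only on the isomorphism class of the
  curve. We claim that it is the algebraic closure of $\Q(\lambda,c)$,
  in which it is clearly contained.

  Put $\alpha=\rho_1-\rho_2$. Cross-ratios involving $\infty$ show that
  $(\rho_i-\rho_j)/\alpha\in\Sigma$ for all $i$ and $j$. Averaging over
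  $j$ and using $\sum_j\rho_j=0$, we get $\rho_i/\alpha\in\Sigma$. The
  coefficient of $X$, which is $1$, is therefore $\alpha^{d-1}$ times
  an element of $\Sigma$. So $\alpha\in\Sigma$. Hence $\Sigma$ contains
  all the $\rho_i$, and so contains $\lambda$ and $c$, as claimed.

  Finally, both curves are defined over $\Sigma$ and have genus at
  least two. The scheme of isomorphisms between them is thus finite
  over $\Sigma$, and all of its $\Omega$-points are defined over
  $\Sigma$.
\end{proof}

By a \emph{forest} we mean a disjoint union of finitely many rooted
trees, usually infinite, in which each vertex $v$ is either a leaf or a
\emph{fork} with two children $v0$ and $v1$. A \emph{labelling} over a
domain $D$ of characteristic zero assigns to each fork $v$ a pair
$(d_v,\lambda_v)\in\{7,9\}\times D$. For a labelled forest $T$, let
$D[T]$ be the commutative $D$-algebra with a generator $t_v$ for each
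vertex, and a relation
\begin{equation}\label{eq:fork}
  t_{v1}^2=t_{v0}^{d_v}+\lambda_vt_{v0}^2+t_{v0}+t_v
\end{equation}
for each fork.

This relation can be read in two ways. It expresses $t_v$ as a
polynomial in $t_{v0}$ and $t_{v1}$, and this will give us
isomorphisms. It also says that $(t_{v0},t_{v1})$ is a point of the
curve $C(d_v,\lambda_v,t_v)$, and this will give us non-isomorphisms.

An \emph{initial set} is a finite set $I$ of forks that contains all
ancestors of its members. Its \emph{frontier} $\partial I$ consists of
the vertices outside $I$ that are roots or children of members of $I$.
If $T$ has $r$ roots, then $|\partial I|=r+|I|$.

The generators indexed by $I\cup\partial I$, with the relations indexed
by $I$, present the polynomial ring $D[t_v:v\in\partial I]$. Adding to
$I$ a fork $v\in\partial I$ replaces $t_v$ by a nonconstant polynomial
in two new variables, which is an injective substitution. So $D[T]$ is
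the directed union of these polynomial rings.

When $D=k$ is a field, we write $k(T)$ for the fraction field of
$k[T]$, and put
$$F_I=k(t_v:v\in\partial I).$$
These fields are purely transcendental over $k$, of degree $r+|I|$, and
their union is $k(T)$. Every $t_v$ is transcendental over $k$.

\begin{lemma}\label{lem:closed}
  Each $F_I$ is algebraically closed in $k(T)$, and $t_w\in F_I$ if and
  only if $w\in I\cup\partial I$.
\end{lemma}

\begin{proof}
  If $v\in\partial I$ is a fork, then $F_{I\cup\{v\}}$ is the function
  field over $F_I$ of the geometrically integral curve
  $C(d_v,\lambda_v,t_v)$. Every larger initial set is reached by steps
  of this kind, which proves the first claim.

  Clearly $t_w\in F_I$ for $w\in I\cup\partial I$. Any other vertex $w$
  has a parent $v\notin I$. Let $M$ be the union of $I$ with the set of
  proper ancestors of $v$. Then $v\in\partial M$, and $t_w$ is a
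  nonconstant function on the corresponding curve over $F_M$. So
  $t_w\notin F_I$.
\end{proof}

Call labels $(d,\lambda)$ and $(d',\lambda')$ over $k$ \emph{similar}
if $d=d'$ and each of $\lambda,\lambda'$ is algebraic over the field
generated by the other. The next lemma says that, on curves of our
kind, new points can only come from forks of the frontier.

\begin{lemma}\label{lem:point}
  Let $I$ be an initial set, let $(d,\lambda)$ be a label over $k$, and
  let $c\in F_I$ be transcendental over $k$. Suppose that $x,y\in k(T)$
  satisfy
  $$y^2=x^d+\lambda x^2+x+c,$$
  and that $x\notin F_I$. Then $x\in F_{I\cup\{w\}}$ for some fork
  $w\in\partial I$ whose label is similar to $(d,\lambda)$.
\end{lemma}

\begin{proof}
  Enlarging $I$ one fork at a time, we find an initial set
  $M\supseteq I$ and a fork $w\in\partial M$ with $x\notin F_M$ and
  $x\in F_{M\cup\{w\}}$. By Lemma~\ref{lem:closed}, $x$ is
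  transcendental over $F_M$ and $y\in F_{M\cup\{w\}}$. So there is a
  nonconstant morphism
  $$\pi:C(d_w,\lambda_w,t_w)\to C(d,\lambda,c)$$
  over $F_M$ with $\pi(t_{w0},t_{w1})=(x,y)$. We apply
  Lemma~\ref{lem:curves} over an algebraic closure of $F_M$.

  First, $t_w$ is algebraic over $\Q(\lambda,c)\subseteq F_I$, so
  $t_w\in F_I$. Since $w\notin I$, Lemma~\ref{lem:closed} gives
  $w\in\partial I$.

  Next, $\pi$ is defined over an algebraic extension of $F_I$. So $x$
  is algebraic over $F_I(t_{w0},t_{w1})=F_{I\cup\{w\}}$, and therefore
  belongs to this field.

  Finally, $d_w=d$, and $\lambda_w$ is algebraic over $\Q(\lambda,c)$.
  As $\lambda,\lambda_w\in k$ and $c$ is transcendental over $k$, it
  follows that $\lambda_w$ is algebraic over $\Q(\lambda)$. The same
  argument with $t_w$ in place of $c$ shows that $\lambda$ is algebraic
  over $\Q(\lambda_w)$.
\end{proof}

A \emph{listing} of a forest is an enumeration $v_1,v_2,\dots$ of all
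its forks, without repetition, in which each fork comes after its
ancestors. Listings exist, as there are only finitely many vertices of
each depth. The following proposition shows that $k(T)$ remembers the
labels of almost all forks, together with an index.

\begin{prop}\label{prop:index}
  Let $T$ and $T'$ be forests labelled over $k$, with $r$ and $r'$
  roots and with infinitely many forks. Suppose that $k(T)$ and $k(T')$
  are isomorphic over $k$. Then for every listing $(v_n)$ of $T$ there
  is a listing $(w_n)$ of $T'$ such that $v_n$ and $w_{n+r-r'}$ have
  similar labels for all large $n$.
\end{prop}

\begin{proof}
  Identify the two fields, and write $F'_J$ for the subfield associated
  with an initial set $J$ of $T'$. Let $I_n=\{v_1,\dots,v_n\}$. Choose
  $J_0$ with $F_\emptyset\subseteq F'_{J_0}$, and let $E_n$ be the
  algebraic closure in $k(T)$ of the compositum $F'_{J_0}F_{I_n}$.

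  We construct initial sets $J_0\subseteq J_1\subseteq\dots$ with
  $E_n=F'_{J_n}$. This equality holds for $n=0$. Given $J_n$, put
  $v=v_{n+1}$. Then $t_v\in E_n$, and $E_{n+1}$ is the algebraic
  closure of $E_n(t_{v0})$ in $k(T)$. There are two cases.

  If $t_{v0}\in E_n$, then we take $J_{n+1}=J_n$.

  If $t_{v0}\notin E_n$, then we apply Lemma~\ref{lem:point}, for the
  forest $T'$, to the relation~\eqref{eq:fork}. It gives a fork
  $w\in\partial J_n$, with label similar to that of $v$, such that
  $t_{v0}\in F'_{J_n\cup\{w\}}$. This field has transcendence degree
  one over $E_n$ and is algebraically closed in $k(T)$, so it is
  $E_{n+1}$. We take $J_{n+1}=J_n\cup\{w\}$.

  Since $F'_{J_0}$ is finitely generated over $k$, it is contained in
  some $F_{I_N}$. For $n\geq N$ we then have $F_{I_n}=E_n=F'_{J_n}$. So
  from this point on only the second case occurs, and comparing
  transcendence degrees gives $|J_n|=n+r-r'$.

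  The fields $F'_{J_n}$ exhaust $k(T')$. By Lemma~\ref{lem:closed},
  applied to the children of a fork, every fork of $T'$ therefore lies
  in some $J_n$. The required listing consists of the members of $J_N$,
  in order of depth, followed by the remaining forks in the order in
  which they were added.
\end{proof}

We can now deal with the example from the introduction. Write $\bullet$
for the tree with a single vertex. Let $U$ be the tree with forks
$u_0,u_1,\dots$, where $u_0$ is the root, $u_n0=u_{n+1}$, and $u_n1$ is
a leaf.

\begin{thm}\label{thm:example}
  Let $d_n=7$ for even $n$ and $d_n=9$ for odd $n$. Let $K$ be obtained
  from $\Q(t_0,t_1,\dots)$ by adjoining a square root of
  $t_n+t_{n+1}+t_{n+1}^{d_n}$ for each $n\geq0$. Then $K\cong K(x,y)$,
  but $K\not\cong K(x)$.
\end{thm}

\begin{proof}
  Give $u_n$ the label $(d_n,0)$. Then $K=\Q(U)$, and adjoining a
  variable amounts to adding a tree $\bullet$. Deleting a root that is
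  a fork does not change the field of a forest, since it only
  eliminates a redundant generator. Deleting $u_0$ and then $u_1$ turns
  $U$ into $U\sqcup\bullet\sqcup\bullet$, with the same labels, so
  $K\cong K(x,y)$.

  The forests $U$ and $U\sqcup\bullet$ each have only one listing. If
  their fields were isomorphic, Proposition~\ref{prop:index} would give
  $d_n=d_{n-1}$ for all large $n$.
\end{proof}

For the general theorem we use the labels $\lambda_v$ to tie a copy of
$A_f$ to each fork. We regard a torsion-free abelian group $A$ as a
subgroup of the multiplicative group of $\Q(A)$. We need to recover $A$
as a subset of our field, and this is elementary when $A$ is
$2$-divisible.

\begin{lemma}\label{lem:roots}
  Let $A$ be a torsion-free abelian group with $2A=A$, and let $T$ be a
  forest labelled over $k=\Q(A)$. Then $A$ is the set of nonzero
  elements of $k(T)$ that have a $2^n$th root in $k(T)$ for every $n$.
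\end{lemma}

\begin{proof}
  Elements of $A$ have such roots. Conversely, suppose that $z\neq0$
  has them, and choose $I$ with $z\in F_I$. The roots lie in $F_I$ by
  Lemma~\ref{lem:closed}. As $F_I$ is purely transcendental over $k$,
  unique factorization shows that $z$ and its roots lie in $k$.

  Choose a finitely generated subgroup $B\leq A$ with $z\in\Q(B)$.
  Suppose that a prime of the Laurent polynomial ring $\Q[B]$ occurs in
  $z$ with exponent $m\neq0$. For each $n$, there is a $2^n$th root of
  $z$ in $\Q(B')$ for some finitely generated $B'$ with
  $B\leq B'\leq A$. The ring $\Q[B']$ is obtained from $\Q[B]$ by
  adjoining roots of units and Laurent variables, so the extension is
  smooth and faithfully flat. Hence some prime of $\Q[B']$ also occurs
  in $z$ with exponent $m$. Thus $2^n$ divides $m$ for every $n$, a
  contradiction.

  So $z$ is a unit of $\Q[B]$, and $z=qa$ with $q\in\Q^\times$ and
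  $a\in A$. Then $q$ has $2^n$th roots in $k$ for all $n$. Since $\Q$
  is algebraically closed in $k$, this forces $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
  For an unlabelled forest $X$ and $s\in S$, put
  $$A(X,s)=A_s\oplus\bigoplus_vA^{(v)},$$
  where $v$ runs over the forks of $X$ and each $A^{(v)}$ is a copy of
  $A_f$. Let $a^{(v)}\in A^{(v)}$ be the copy of $a_f$. Label $X$ over
  the group algebra $D=\Q[A(X,s)]$ by giving $v$ the label
  $(7,a^{(v)})$. Let $R(X,s)$ be the countable domain $D[X]$, and let
  $K(X,s)$ be its fraction field.

  Directly from the presentations and Lemma~\ref{lem:rigid}(i), we have
  \begin{align*}
    R(X,s)\otimes_\Q R(Y,t)&\cong R(X\sqcup Y,s+t),\\
    R(X,s)[x]&\cong R(X\sqcup\bullet,s).
  \end{align*}
  Moreover, if $X'$ is obtained from $X$ by deleting a root $v$ that is
  a fork, then
  $$R(X,s)\cong R(X',s+f).$$
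  To see this, eliminate $t_v$ and its relation, and then combine
  $A^{(v)}$ with $A_s$.

  Define trees $V$ and $V'$ recursively, by letting the two subtrees
  below the root of $V$ be $V$ and $V'$, and those below the root of
  $V'$ be $V$ and $U$. Let $T=U\sqcup V$. Deleting the root of $U$
  turns $T$ into $T\sqcup\bullet$. Deleting instead the root of $V$,
  and then the root of the exposed copy of $V'$, turns $T$ into
  $T\sqcup T$. So the rings $R_s=R(T,s+2f)$ satisfy
  \begin{align*}
    R_s\otimes_\Q R_t&\cong R(T\sqcup T,s+t+4f)
                       \cong R(T,s+t+2f)=R_{s+t},\\
    R_s[x]&\cong R(T\sqcup\bullet,s+2f)\cong R(T,s+f)=R_{s+e}.
  \end{align*}
  Their fraction fields $K_s=K(T,s+2f)$ therefore satisfy the required
  isomorphisms.

  Since $f$ is invertible, it remains to show that an isomorphism
  $\varphi:K(T,s)\to K(T,t)$ can exist only if $s=t$. By
  Lemma~\ref{lem:roots}, $\varphi$ restricts to an isomorphism of
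  groups $A(T,s)\to A(T,t)$. So it identifies the two base fields, and
  Proposition~\ref{prop:index} applies with $r=r'=2$. We get listings
  $(v_n)$ and $(w_n)$ of $T$, and an integer $N$, such that
  $\varphi(a^{(v_n)})$ and $a^{(w_n)}$ are algebraically dependent over
  $\Q$ for all $n>N$.

  Linearly independent elements of $A(T,t)$ are algebraically
  independent in its group algebra. So for $n>N$ the nonzero group
  elements $\varphi(a^{(v_n)})$ and $a^{(w_n)}$ have a nonzero common
  multiple. As the groups are torsion-free, it follows that
  $\varphi(a^{(v_n)})\in A^{(w_n)}$.

  Now compose the restriction of $\varphi$ to $A^{(v_n)}$ with the
  projection onto any summand of $A(T,t)$ other than $A^{(w_n)}$. The
  result kills $a^{(v_n)}$, so it is zero by
  Lemma~\ref{lem:rigid}(iii). Hence
  $\varphi(A^{(v_n)})\subseteq A^{(w_n)}$, and the same argument for
  $\varphi^{-1}$ gives equality.

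  Factoring out these summands for all $n>N$ leaves an isomorphism
  $$A_s\oplus A_f^N\cong A_t\oplus A_f^N.$$
  Thus $s+Nf=t+Nf$, and so $s=t$.
\end{proof}

\section{Corollaries}
\label{sec:corollaries}

We first make precise the claim that cancellation is the only law. By
an \emph{expression} we mean a formal sum
$X_{i_1}+\dots+X_{i_r}+mZ$ with $r\geq1$ and $m\geq0$. We evaluate it on
abelian groups $X_i$ by taking the direct sum, with $Z=\Z$. We evaluate
it on fields by taking the free composite and adjoining $m$ variables.

\begin{cor}\label{cor:laws}
  Let $\mathcal E$ be a set of equations between expressions in
  countably many unknowns $X_i$. There are abelian groups $X_i$ on
  which two expressions $u$ and $v$ take isomorphic values if and only
  if, for some $m$, the equation $u+mZ=v+mZ$ follows from $\mathcal E$
  and the axioms of a commutative monoid. There are also countable
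  fields $X_i$ with this property.
\end{cor}

\begin{proof}
  Let $S$ be the commutative monoid generated by the $X_i$, by $Z$ and
  by an inverse of $Z$, subject to $\mathcal E$. The stated condition
  says exactly that $u=v$ in $S$. Apply Theorem~\ref{thm:main} with
  $e=Z$.
\end{proof}

For example, take $S=\Z$ and $e=1$ in the main theorem. Then $G=G_{-1}$
is isomorphic to $G\oplus G\oplus\Z$, although no two of the groups
$G\oplus\Z^m$ are isomorphic. With $e=2$ instead, the group $G=G_1$
satisfies $G\oplus G\oplus G\cong G\oplus\Z$, but $G\oplus G\oplus\Z^m$
is never isomorphic to $G\oplus\Z^n$.

Taking $S=\Z/n\Z$ and $e=1$ shows that the phenomena of Eklof and
Shelah and of Corner both occur for countable fields.

\begin{cor}\label{cor:period}
  For each $n\geq1$ there is a countable field $K$ such that, with
  $L=K(x)$, each of the following holds if and only if $n$ divides $m$:
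  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $K\cong K(x_1,\dots,x_m)$;
  \item $L$ is isomorphic to the free composite of $m+1$ copies of $L$.
  \end{enumerate}
\end{cor}

When $n=2$, the fields $K=K_0$ and $L=K_1$ are not isomorphic. Yet each
is isomorphic to a simple transcendental extension of the other, and
$K\cdot K\cong L\cdot L$. So they answer the analogues of Kaplansky's
first two test problems in the negative.

\section{Variants}
\label{sec:variants}

The proof of Theorem~\ref{thm:main}(b) also gives a result for
polynomial rings. The countable domains $R_s$ satisfy
$R_s\otimes_\Q R_t\cong R_{s+t}$ and $R_s[x]\cong R_{s+e}$, and even
their fraction fields are pairwise non-isomorphic.

In the existence half of Theorem~\ref{thm:main}(a), $\Z$ can be
replaced by any nonzero reduced torsion-free group $B$ of finite rank.
The pure subgroups $\bigcap_np^nB$ have zero intersection as $p$ runs
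over the primes with $pB\neq B$. By finiteness of rank, finitely many
of these primes suffice; let $q$ be their product. Use $\Z[\frac1q]$ in
place of $\Z[\frac12]$ in Lemma~\ref{lem:rigid}. Then $A_f$ is
$p$-divisible only when $p$ divides $q$, since otherwise
$\epsilon_f/p\notin\Lambda$. So $H=B\oplus A_f$ is not $p$-divisible
for any prime $p$, and its rational multipliers are again the integers.
The proof ends as before, using the largest $q$-divisible subgroups.

Theorem~\ref{thm:main}(b) also holds in characteristic $p$, with free
composites taken over $\mathbb F_p$. Let $\ell=2$ if $p$ is odd and
$\ell=3$ if $p=2$. Use $\Z[\frac1\ell]$ in Lemma~\ref{lem:rigid}, and
use the curves
$$Y^\ell=X^d+\lambda X^2+X+c,\qquad d=6p\pm1.$$
Only two proofs need comment.

In Lemma~\ref{lem:curves}, the genus $(\ell-1)(d-1)/2$ exceeds
$(\ell-1)^2$. So the map of degree $\ell$ to the line is still unique
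up to an automorphism of the line, by the Castelnuovo--Severi
inequality. A nonconstant morphism is a power of Frobenius followed by
a separable morphism. The former replaces $\lambda'$ and $c'$ by
$p$-power powers of themselves, which does not change $\Sigma$, and the
latter is an isomorphism by the Riemann--Hurwitz formula.

In Lemma~\ref{lem:roots} we use $\ell^n$th roots. Passing from $B$ to
$B'$ may now multiply an exponent by a power of $p$, which is harmless.
The group recovered is the product of $A$ with a subgroup of
$\mathbb F_p^\times$. It still generates the base field, and the final
argument is carried out modulo its torsion subgroup.

Finally, the hypothesis of Theorem~\ref{thm:main}(b) is sufficient but
not necessary. A variable cannot always be cancelled, since there are
stably rational varieties that are not rational~\cite{bctssd}. We do
not determine which pairs $(S,e)$ with $e$ not cancellable can be
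represented by fields.

\begin{thebibliography}{BCSS85}

\bibitem[AG12]{ara_goodearl}
P.~Ara and K.~R. Goodearl, \emph{Leavitt path algebras of separated
  graphs}, J. Reine Angew. Math. \textbf{669} (2012), 165--224.

\bibitem[BCSS85]{bctssd}
A.~Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and
P.~Swinnerton-Dyer, \emph{Vari\'et\'es stablement rationnelles non
  rationnelles}, Ann. of Math. (2) \textbf{121} (1985), 283--318.

\bibitem[Ber74]{bergman}
G.~M. Bergman, \emph{Coproducts and some universal ring constructions},
Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

\bibitem[BD78]{bergman_dicks}
G.~M. Bergman and W.~Dicks, \emph{Universal derivations and universal
  ring constructions}, Pacific J. Math. \textbf{79} (1978), 293--337.

\bibitem[Coh56]{cohn}
P.~M. Cohn, \emph{The complement of a finitely generated direct summand
  of an abelian group}, Proc. Amer. Math. Soc. \textbf{7} (1956),
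520--521.

\bibitem[Cor63]{corner}
A.~L.~S. Corner, \emph{Every countable reduced torsion-free ring is an
  endomorphism ring}, Proc. London Math. Soc. (3) \textbf{13} (1963),
687--710.

\bibitem[Cor64]{corner:cube}
A.~L.~S. Corner, \emph{On a conjecture of Pierce concerning direct
  decompositions of Abelian groups}, Proc. Colloq. Abelian Groups
(Tihany, 1963), Akad\'emiai Kiad\'o, Budapest, 1964, pp.~43--48.

\bibitem[ES87]{eklof_shelah}
P.~C. Eklof and S.~Shelah, \emph{On groups $A$ such that
  $A\oplus\Z^n\cong A$}, Abelian group theory (Oberwolfach, 1985),
Gordon and Breach, New York, 1987, pp.~149--163.

\bibitem[Fuc73]{fuchs}
L.~Fuchs, \emph{Infinite abelian groups}, Vols.~I and~II, Academic
Press, New York, 1970 and 1973.

\bibitem[Kap54]{kaplansky}
I.~Kaplansky, \emph{Infinite abelian groups}, University of Michigan
Press, Ann Arbor, 1954.

\bibitem[Ket78]{ketonen}
J.~Ketonen, \emph{The structure of countable Boolean algebras}, Ann. of
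Math. (2) \textbf{108} (1978), 41--89.

\bibitem[LW26]{lin_wang}
J.~Lin and X.~Wang, \emph{Reconstruction of torsion-free abelian groups
  from rational group fields}, preprint, 2026, arXiv:2608.10381.

\bibitem[Ric20]{rickard}
J.~Rickard, \emph{Pathological abelian groups: a friendly example}, J.
Algebra \textbf{558} (2020), 640--645.

\bibitem[S\k{a}s59]{sasiada}
E.~S\k{a}siada, \emph{Proof that every countable and reduced
  torsion-free abelian group is slender}, Bull. Acad. Polon. Sci.
\textbf{7} (1959), 143--144.

\bibitem[Wal56]{walker}
E.~A. Walker, \emph{Cancellation in direct sums of groups}, Proc. Amer.
Math. Soc. \textbf{7} (1956), 898--902.

\end{thebibliography}

\end{document}
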